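\documentclass[a4paper,DIV=12,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmintro}{Theorem}\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}\newcommand{\cY}{\mathcal Y}\newcommand{\cU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}\newcommand{\fp}{\mathfrak p}\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{{\textstyle\bigwedge}}\newcommand{\bd}{{\textstyle\bigcap}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
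\DeclareMathOperator{\Ord}{Ord}\DeclareMathOperator{\Rec}{Rec}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ES}{\mathrm{ES}}\newcommand{\PR}{\mathrm{PR}}

\title{Rank reduction and the scarcity of Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify Euler systems for $\Gm$ over an arbitrary number field, in every rank and at every prime. Up to systems carried by an explicit finite set of characters, each Euler system of positive rank is obtained from the determinantal system by applying a Perrin-Riou functional. The same holds in rank zero for systems with the Brumer--Stark property. Over $\Z$ this proves a determinantal form of the extension of the Scarcity Conjecture to all ranks that was raised by Bullach, Burns, Daoud and Seo. We deduce their conjecture for $\Q$ and for imaginary quadratic fields, with no primes inverted and no hypothesis on $\mu$-invariants, and an analogue in rank zero for all totally real fields.
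\end{abstract}

\tableofcontents

\section{Introduction}

Euler systems are among the few effective links between values of $L$-series and Selmer groups, and remarkably few of them have been found. For the multiplicative group there is a proposed explanation: there is essentially only one to find. Over $\Q$ this goes back to a conjecture of Coleman (see \cite{BDS}). Over a general number field $k$ it is the `Scarcity Conjecture' of Bullach, Burns, Daoud and Seo \cite{BBDS}. On the abelian extensions of $k$ in which a given set $V$ of infinite places splits, it predicts that every `symmetric congruence' Euler system of rank $r=|V|$ is a multiple of the Rubin--Stark system. Theorem A of \cite{BBDS} proves this for $\Q$ and for imaginary quadratic fields, after inverting $2$ and the ramified primes and assuming that certain $\mu$-invariants vanish.

The conjecture concerns only the largest possible rank. If $r>1$, it therefore says nothing about Euler systems of the classical kind, which consist of units, or about any other rank $s<r$. Rubin \cite[\S6]{Ru96} and Perrin-Riou \cite{PR} showed how to produce such systems, by contracting a system of rank $r$ with a compatible family of functionals. At the end of \cite[\S5.1]{BBDS} it is suggested that, under suitable conditions, all systems of lower rank arise in this way. A related expectation for Beilinson--Flach elements appears in \cite{LLZ}.

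We prove this for the determinantal system of Burns and Sano \cite{BS}, which exists unconditionally and is conjecturally the Rubin--Stark system. As in \cite{BBDS}, distribution relations are imposed at all places.

\begin{thmintro}\label{A}
Let $k$ be any number field and $p$ any prime. Then every $p$-adic Euler system of rank $s\ge1$ for $\Gm$ over $k$ is the sum of a contraction of the determinantal system and a system carried by an explicit finite set of characters. The same is true for $s=0$ if the system has the Brumer--Stark property, as all contractions do.
\end{thmintro}

If $p$ is odd and unramified in $k$, the finite set consists of the trivial character. The precise statement is Theorem \ref{padic}. Its global counterpart, stated precisely as Theorem \ref{global}, is as follows.

\begin{thmintro}\label{B}
Let $k$ be any number field and $0\le s\le r$. Then every $\Z$-integral symmetric congruence system of rank $s$, with the Brumer--Stark property if $s=0$, agrees at all non-trivial characters and in its initial value with the contraction of the determinantal system by a unique integral functional.
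\end{thmintro}

This has the following consequences for the Scarcity Conjecture (see Theorem \ref{scarcity}).

\begin{thmintro}\label{C}\leavevmode
\begin{enumerate}
\item[(a)] For any $k$ and any single set $V\ne\emptyset$, the conjecture holds if and only if the Rubin--Stark system is an integral congruence system. In that case Theorem \ref{B} holds for the Rubin--Stark system.
\item[(b)] The conjecture holds over $\Z$ for $\Q$ and for every imaginary quadratic field.
\item[(c)] If $k$ is totally real and $V=\emptyset$, then the integral congruence systems with the Brumer--Stark property are exactly the multiples of the Stickelberger system.
\item[(d)] If all non-empty sets $V$ are taken together and $2$ is not inverted, then the conjecture is false for every field $k\neq\Q$ with a real place.
\end{enumerate}
\end{thmintro}

We do not prove the Rubin--Stark Conjecture. The Scarcity Conjecture implies it, and so remains conditional for general $k$.

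All earlier classification results known to us in positive rank concern the case $s=r$. Besides \cite{BDS,BBDS}, Sakamoto \cite{Sak} treated totally real fields under Greenberg's conjecture and further hypotheses. Bullach and Burns \cite{BB} related Euler systems to determinants without assuming $\mu=0$, and deduced Kato's conjecture for imaginary quadratic fields at $p>3$. Most recently, Sakamoto and Kurihara \cite{SK} proved for odd $p$ and general representations that the module of Euler systems of rank $r$ is free of rank one, under either a $\mu$-vanishing or a Mazur--Rubin type hypothesis. In rank $r$ two systems differ by a fraction, whose integrality can be tested at primes of height one. In lower rank a functional has to be constructed, and this is the main new content of the present article.

Our argument runs as follows. An Euler system gives a class killed by the rows of a matrix that presents Galois cohomology. We show that Kolyvagin's auxiliary primes extend this class over an almost generic deformation of the matrix. For a generic matrix, exactness of the Buchsbaum--Rim complexes says that every such class is a contraction. Our rows cannot be generic, since they vanish along the loci of trivial zeroes. We therefore blow up these loci, after making them independent by patching.

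The deformation repackages Kolyvagin's derivative classes (cf.\ \cite{Ru00}), and the patching is that of Taylor and Wiles \cite{TW}, brought to Euler systems by Sweeting \cite{Sw}. Generic Bockstein matrices, and the separation of a representation from its Tate dual by a cyclotomic twist, also occur in work of Xu \cite{Xu} and its predecessors cited there. Our treatment of rank zero is in the spirit of the systems of Gauss sum type of Kurihara \cite{Kur}.

In \S\ref{sec2} we state the results precisely. In \S\ref{sec3} we construct the deformations, and in \S\ref{sec4} we prove the algebraic result that exploits them. Theorem \ref{A} is proved in \S\ref{sec5}, and Theorems \ref{B} and \ref{C} in \S\ref{sec6}.

We end this section with some notation. We write $d_k$ for the discriminant of $k$, and $S_\infty$ and $S_p$ for its sets of infinite and $p$-adic places. The absolute Galois group of a field $M$ is $G_M$. For an abelian extension $E/k$ we set $\cG_E=\Gal(E/k)$ and write $S(E)$ for the set of ramified places, finite or not. The decomposition group of $v$ is $D_v$, and $y_v=1-\Fr_v^{-1}$. For a module $N$ we write $N^*$ for its dual and $\bd^sN=(\ep^sN^*)^*$. If $c\in\bd^sN$, $f\in N^*$ and $\varphi\in\ep^tN^*$, we set $f(c)=c(f\wedge-)$ and $\langle\varphi,c\rangle=c(-\wedge\varphi)$. For a finite set $\cS$ of prime numbers we set $\Z_\cS=\Z[1/p:p\in\cS]$.

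\section{Euler systems for $\Gm$}\label{sec2}

\subsection{Integral systems}

Fix $V\subseteq S_\infty$ containing all complex places and put $r=|V|$. Let $\Omega^V$ be the set of finite abelian extensions of $k$ that ramify at some finite place and whose split infinite places are those in $V$. For $E\in\Omega^V$ let $e_E$ be the sum of the idempotents $e_\chi$ for which $e_\chi(\mathbb C\cO_{E,S(E)}^\times)$ has dimension $r$. Thus $\chi\neq1$ occurs in $e_E$ if and only if $\chi(D_v)\ne1$ for all $v\in S(E)$, and $\chi=1$ occurs if and only if $|S(E)|=1$.

A non-empty finite set $T$ of finite places is \emph{admissible} for $E$ if it is disjoint from $S(E)$ and prime to $|\mu_E|$. We then set $\delta_T=\prod_{v\in T}(1-\mathrm Nv\,\Fr_v^{-1})$, and a subscript $T$ indicates units congruent to $1$ above $T$.

Suppose that $v$ splits completely in $K$, that $w$ is a place of $K$ above $v$, and that $L\supseteq K$ is abelian over $k$. Write $I_H$ for the augmentation ideal of $H=\Gal(L/K)$. For $x\in K^\times$ we put
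\[\Ord_v(x)=\sum_{\sigma\in\cG_K}\mathrm{ord}_w(\sigma x)\sigma^{-1},\qquad \Rec_v(x)=\sum_{\sigma\in\cG_K}\sigma^{-1}\otimes(\mathrm{rec}_w(\sigma x)-1)\in\Z[\cG_K]\otimes I_H/I_H^2.\]
For a set $W$ of such places, $\Ord_W$ and $\Rec_W$ denote the exterior products of these maps.

\begin{definition}\label{ES}
Let $0\le s\le r$. An \emph{Euler system} of rank $s$ on $\Omega^V$ is a family of elements $c_E\in e_E\Q\ep^s\cO^\times_{E,S(E)}$ such that
\begin{equation}\label{dist}
\mathrm N^s_{F/E}(c_F)=\Big(\prod_{v\in S(F)\setminus S(E)}y_v\Big)c_E\qquad\text{whenever }E\subseteq F.
\end{equation}
\begin{enumerate}
\item[(a)] It is \emph{$\Z_\cS$-integral} if $\delta_Tc_E\in\Z_\cS\bd^s\cO^\times_{E,S(E),T}$ for all $E$ and all admissible $T$.
\item[(b)] If $V=S_\infty$ and $s\geq1$, it is \emph{symmetric} if $\Ord_\fp(\mathrm N^s_{E/k}c_E)\in\Q\ep^{s-1}\cO_k^\times$ is the same for all pairs $(E,\fp)$ with $S(E)=\{\fp\}$. This element is its \emph{initial value}. In the other cases every system counts as symmetric.
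\item[(c)] It is a \emph{congruence system} if the following holds for each $p\mid 2d_k$ outside $\cS$, for $j=1$, and also for $j=2$ if $s=0$. Let $L/K$ be an extension in $\Omega^V$ with group $H$, let $T$ be admissible for $L$, and let $W\subseteq S(L)$ consist of $j$ finite places that split completely in $K$ and are tame in $L$. Then there is $d\in\Z_p\bd^{s+j}\cO^\times_{K,S(L),T}$ with
\[\Ord_W(d)=\Big(\prod_{v\in S(L)\setminus(S(K)\cup W)}y_v\Big)\delta_Tc_K,\qquad \sum_{\sigma\in H}\sigma\delta_Tc_L\otimes\sigma^{-1}=\pm\nu(\Rec_W(d)).\]
The last equality is in $\Z_p\bd^s\cO^\times_{L,S(L),T}\otimes\Z[H]/I_H^{j+1}$, and $\nu$ is the canonical injection of \cite[Lem.~2.11]{Sano}. For every $s$, the sign is the one that the conjecture of Mazur--Rubin and Sano gives for $s=r$.
\end{enumerate}
\end{definition}

By \cite[\S2.1.2]{BBDS}, an Euler system in the sense of that article amounts to one such family for each $V$. For $s=r>0$, conditions (a) and (b) are those used there. The congruence condition used there is (c) with a prescribed choice of $d$, and our results hold for either version. We write $\varepsilon$ for the Rubin--Stark system on $\Omega^V$. It has rank $r$, a priori has real coefficients, and is symmetric \cite[\S2.3.1]{BBDS}.

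Let $\cD_E$ be the $\Z[\cG_E]$-determinant of the Weil-\'etale complex $C^\bullet_{E,S(E)\cup V}$, and let
\[\Theta_E\colon\cD_E\to e_E\Q\ep^r\cO^\times_{E,S(E)}\]
be the canonical projection. We use the following facts from \cite[\S\S3.2--3.3]{BBDS} and \cite[Th.~5.16]{BKS}. The map $\Theta_E$ is rationally an isomorphism on $e_E$-parts. The $\cD_E$ form an inverse system, and $\varprojlim\Z_p\cD_E$ is free of rank one over $\varprojlim\Z_p[\cG_E]$. For each $\fz$ in this limit, $(\Theta_E(\fz_E))_E$ is a $\Z_p$-integral symmetric Euler system that satisfies all the congruences in (c). If $V=S_\infty$, its initial value is $\Theta_k(\fz_k)$ for an isomorphism $\Theta_k\colon\Q\cD_k\to\Q\ep^{r-1}\cO_k^\times$.

\subsection{$p$-adic systems}

Fix a prime $p$ and a place $\ft\nmid2pd_k$. Then $\{\ft\}$ is admissible for every field in $\Omega_\ft=\{E\in\Omega^V:\ft\notin S(E)\}$. Put $\delta=\delta_{\{\ft\}}$ and $U_{E,\Sigma}=\Z_p\otimes\cO^\times_{E,\Sigma,\{\ft\}}$.

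We write $\ES^s_\ft$ for the module of families $c_E\in\bd^sU_{E,S(E)}$, indexed by $E\in\Omega_\ft$, that satisfy $e_Ec_E=c_E$ and (\ref{dist}). If $c$ is $\Z_\cS$-integral and $p\notin\cS$, then $\delta c\in\ES^s_\ft$. We fix a basis $\fz$ of $\varprojlim\Z_p\cD_E$ and call
\[z=(\delta\,\Theta_E(\fz_E))_E\in\ES^r_\ft\]
the \emph{determinantal system}. The module of \emph{Perrin-Riou functionals} of degree $t$ is
\[\PR^t_\ft=\varprojlim_{E\in\Omega_\ft}\ep^tU_{E,S(E)}^*.\]
The transition maps restrict functionals and identify $\Z_p[\cG_F]^{\Gal(F/E)}$ with $\Z_p[\cG_E]$. For $\varphi\in\PR_\ft^{r-s}$ one has $\langle\varphi,z\rangle\in\ES^s_\ft$, by \cite[\S6]{Ru96}.

\begin{definition}
A system $c\in\ES^0_\ft$ has the \emph{Brumer--Stark property} if the following holds for each $K\in\Omega_\ft$ and each finite place $v\ne\ft$ that splits completely in $K$. There are elements $d_E\in U_{E,S(E)\cup\{v\}}$, for the subfields $E\in\Omega_\ft$ of $K$, that satisfy (\ref{dist}), $e_Ed_E=d_E$ and $\Ord_v(d_E)=c_E$. A $\Z_\cS$-integral system $c$ of rank zero has this property if $\delta c$ has it for all $p\notin\cS$ and all $\ft$.
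\end{definition}

\begin{rk}\label{BSrk}
Every contraction $\langle\varphi,z\rangle$ of rank zero has this property: up to sign, one contracts the determinantal elements for $V\cup\{v\}$ with $\varphi$ (see \cite[\S3.3.1]{BBDS}). If $V=\emptyset$, the $d_E$ are unique when they exist, and for odd $p$ the property says that each $c_E$ annihilates the $p$-part of the ray class group of $E$ modulo $\ft$. Some such condition is needed, because general systems of rank zero give no bound on class groups \cite[\S1.1]{Sak}.
\end{rk}

\subsection{Statement of the main results}

Put $k^\natural=k(\mu_{p^\infty},(\cO_k^\times)^{1/p^\infty})$. Let $\Xi_p$ be the set of finite-order characters of $G_k$ that are trivial both on $G_{k^\natural}$ and on $D_\fp$ for some $\fp\in S_p$.

\begin{thm}\label{padic}
Let $0\le s\le r$ and $c\in\ES^s_\ft$. If $s=0$, assume that $c$ has the Brumer--Stark property. Then there is $\varphi\in\PR_\ft^{r-s}$ such that $c'=c-\langle\varphi,z\rangle$ satisfies:
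\begin{enumerate}
\item[(a)] $c'_E=0$ whenever $S_p\subseteq S(E)$;
\item[(b)] $e_\chi c'_E=0$ for all $E$ and all $\chi\notin\Xi_p$.
\end{enumerate}
The set $\Xi_p$ is finite, and $\Xi_p=\{1\}$ if $p\nmid2d_k$.
\end{thm}

For the global statement, say that $\chi$ has \emph{type $V$} if $V=\{v\in S_\infty:\chi(D_v)=1\}$. Let $e_E^V$ be the sum of the corresponding idempotents, and put
\[\mathcal W^t_E=e^V_E\,\Q\big(\cD_E\otimes_{\Z[\cG_E]}\ep^t(\cO_E^\times)^*\big).\]
Let $\PR^t(\Z_\cS)$ consist of the $\phi\in\varprojlim_{E\in\Omega^V}\mathcal W^t_E$ such that $\phi_E$ lies in the image of $\Z_p\cD_E\otimes\ep^t(\cO^\times_{E,\{\ft\}})^*$ for all $p\notin\cS$, all $\ft\nmid2pd_k$ and all $E\in\Omega_\ft$. In particular $\PR^0(\Z_\cS)=\varprojlim e^V_E\Z_\cS\cD_E$.

Away from the trivial character, $\Theta_E$ takes values in $\Q\ep^r\cO_E^\times$. Hence contraction defines an element $\langle\phi,\Theta_E\rangle$ of $(1-e_1)\Q\ep^{r-t}\cO_E^\times$. If $V=S_\infty$ and $t<r$, one defines $\langle\phi,\Theta_k\rangle\in\Q\ep^{r-t-1}\cO_k^\times$ in the same way.

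Write $\mathcal E^s(\Z_\cS)$ for the module of $\Z_\cS$-integral symmetric congruence systems of rank $s$ on $\Omega^V$, required to have the Brumer--Stark property if $s=0$.

\begin{thm}\label{global}
Let $0\le s\le r$ and $c\in\mathcal E^s(\Z_\cS)$. There is a unique $\phi\in\PR^{r-s}(\Z_\cS)$ such that
\[(1-e_1)c_E=\langle\phi,\Theta_E\rangle\quad\text{for all }E\in\Omega^V\]
and such that, if $V=S_\infty$ and $s\geq1$, the initial value of $c$ is $\langle\phi,\Theta_k\rangle$. In particular $c_E=\langle\phi,\Theta_E\rangle$ if $|S(E)|>1$. If $s=r$, then $c_E=\Theta_E(\phi_E)$ for all $E$.
\end{thm}

For $V\neq\emptyset$, the Scarcity Conjecture for $(\Omega^V,\cS)$ is assertion (i) in the next result.

\begin{thm}\label{scarcity}\leavevmode
\begin{enumerate}
\item[(a)] For every $k$, $V$ and $\cS$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal E^r(\Z_\cS)=\Z_\cS[[G_k^{\rm ab}]]\cdot\varepsilon$;
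\item[(ii)] $\varepsilon\in\mathcal E^r(\Z_\cS)$;
\item[(iii)] $\varepsilon=(\Theta_E(\phi_E))_E$ for some $\phi\in\PR^0(\Z_\cS)$ such that each $\phi_E$ is a basis of $e^V_E\Z_\cS\cD_E$.
\end{enumerate}
\item[(b)] They hold for every $\cS$ if $k$ is $\Q$ or imaginary quadratic and $V=S_\infty$.
\item[(c)] They hold for every $\cS$ if $k$ is totally real and $V=\emptyset$.
\item[(d)] If $k\ne\Q$ has a real place and $2\notin\cS$, then the Scarcity Conjecture is false for the pair $(\bigcup_{V\neq\emptyset}\Omega^V,\cS)$.
\end{enumerate}
\end{thm}

Under (iii), dividing by this basis turns the functional in Theorem \ref{global} into a compatible family of integral functionals on units, and $c$ becomes the contraction of $\varepsilon$ by that family. This is the second assertion of Theorem \ref{C}(a).

\section{Deformations of Euler systems}\label{sec3}

In this section we fix $p$, $\ft$ and $c\in\ES^s_\ft$. We write $F_\infty$ for the cyclotomic $\Z_p$-extension of a field $F$, and $\kappa$ for the $p$-adic cyclotomic character.

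\subsection{Presentations}

A \emph{level} is a pair $(F,\Sigma)$ of the following kind. The field $F$ is either a member of $\Omega_\ft$ (a \emph{finite} level) or the cyclotomic $\Z_p$-extension of one (an \emph{infinite} level). The set $\Sigma$ is a finite set of places that contains $S(F)$ and is disjoint from $V\cup\{\ft\}$. Put $R_F=\Z_p[[\cG_F]]$, and let $I_v$ be the ideal generated by the elements $g-1$ with $g\in D_v$.

Let $C_{F,\Sigma}$ be the $p$-completed $\{\ft\}$-modified Weil-\'etale complex for $\Sigma\cup V$, with the free quotient $R_F^V$ of its first cohomology removed. At infinite levels we pass to the limit. By \cite[\S3.2]{BBDS} it has the following properties.
\begin{itemize}
\item[(C1)] It is represented by finitely generated projective modules in degrees $0$ and $1$, and has Euler characteristic $r$. One has $H^0=U_{F,\Sigma}$, and $H^1$ is an extension of $X_{F,\Sigma}=\ker(\bigoplus_{v\in\Sigma}R_F/I_v\to\Z_p)$ by $\Cl_{F,\Sigma}$, the $p$-part of the $\Sigma$-ray class group modulo $\ft$.
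\item[(C2)] It commutes with base change to subfields of $F$.
\item[(C3)] For a finite place $q\notin\Sigma\cup\{\ft\}$ there is an exact triangle
\[C_{F,\Sigma}\to C_{F,\Sigma\cup\{q\}}\to[R_F\xrightarrow{y_q}R_F],\]
which induces the usual exact sequence of units, divisors above $q$ and class groups.
\end{itemize}
Put $\Sel_{F,\Sigma}=H^0(\mathrm{RHom}(C_{F,\Sigma},R_F))$. This module commutes with base change, and $\Sel_{F,\Sigma\cup\{q\}}$ surjects onto it. At a finite level its torsion-free quotient is $U_{F,\Sigma}^*$, and it is torsion-free if $\Cl_{F,\Sigma}=0$. We may thus regard elements of $\bd^sU_{F,\Sigma}$ as alternating $R_F$-valued forms on $\Sel_{F,\Sigma}$.

Set $c_{F,\Sigma}=(\prod_{v\in\Sigma\setminus S(F)}y_v)\,c_F$ at finite levels, and pass to the limit at infinite ones. Then
\begin{equation}\label{rel}
\begin{gathered}
c_{F,\Sigma}\text{ commutes with base change},\qquad c_{F,\Sigma\cup\{q\}}=y_qc_{F,\Sigma},\\
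c_{F,\Sigma}\text{ takes values in }I_v\text{ for each }v\in\Sigma\text{ if }|\Sigma|\ge2.
\end{gathered}
\end{equation}
For the last assertion, note that at a finite level $R_F/I_v$ is torsion-free and $c_{F,\Sigma}$ vanishes at every character that is trivial on $D_v$.

Let $F^0$ be the maximal subextension of $F/k$ of degree prime to $p$. We call a level \emph{large} if $S_p\subseteq\Sigma$, $|\Sigma|\ge2$, the ring $\cO_{k,\Sigma}$ is principal, and $\Cl_{F^0,\Sigma}=0$. We then put $m=|\Sigma|-1$, write $[v]$ for the standard basis of $R_F^\Sigma$, and set
\[R^\Sigma_0=\Big\{(b_v)\in R_F^\Sigma:\sum b_v=0\Big\},\qquad N=R_0^\Sigma\cap\bigoplus_{v}I_v.\]

\begin{lem}\label{pres}
Let $(F,\Sigma)$ be a large level.
\begin{enumerate}
\item[(a)] $C_{F,\Sigma}$ is represented by a map $a=(a_v)\colon P\to R_0^\Sigma$, with $P$ free of rank $m+r$, such that the induced map $R_0^\Sigma\to X_{F,\Sigma}$ is the natural one.
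\item[(b)] Suppose that the level is infinite, that $q\in\Sigma$ is unramified in $F$, and that $(F,\Sigma\setminus\{q\})$ is large. Then $a_q=y_qo_q$ with $o_q\colon P\to R_F$ surjective, and $(a_v)_{v\ne q}$ restricted to $\ker o_q$ represents $C_{F,\Sigma\setminus\{q\}}$ as in (a).
\end{enumerate}
\end{lem}

\begin{proof}
The groups $D_v$ generate $\cG_F$, so $R_0^\Sigma\to X_{F,\Sigma}$ is surjective. Lift this map to $H^1$. The base change of $H^1$ to $F^0$ is $X_{F^0,\Sigma}$, so any such lift is surjective by Nakayama's lemma. The cone of $R_0^\Sigma[-1]\to C_{F,\Sigma}$ is then a projective module $P$ of constant rank $m+r$. It is free because $R_F$ is semilocal. This proves (a).

In (b), $y_q$ is a non-zero-divisor that generates $I_q$. By (C3), $C_{F,\Sigma\setminus\{q\}}$ is represented by $P\to\{b\in R_0^\Sigma:b_q\in y_qR_F\}$. As in (a), the submodule on which $b_q=0$ surjects onto the cokernel. Hence $o_q$ is surjective, and the claim follows.
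\end{proof}

We call $(P,a)$ a \emph{presentation} and the $a_v$ its \emph{rows}. One has $N/a(P)=\Cl_{F,\Sigma}$, and $\Sel_{F,\Sigma}$ is the quotient of $P^*$ by the rows. So alternating $s$-forms on $\Sel_{F,\Sigma}$ are the elements of $\ep^sP$ killed by every row.

We also write $a\colon\ep^{m+s}P\to\ep^sP$ for contraction with all rows but one; up to sign it does not matter which is omitted. The element $z_{F,\Sigma}$ is the image under $a$ of a basis of $\ep^{m+r}P$ (see \cite[\S4]{BKS} or \cite[App.~A]{BS}). Therefore
\begin{equation}\label{contr}
B^s_{F,\Sigma}:=\{\langle\varphi,z_{F,\Sigma}\rangle:\varphi\in\ep^{r-s}\Sel_{F,\Sigma}\}=a(\ep^{m+s}P).
\end{equation}

\subsection{Consequences of the Cebotarev Density Theorem}\label{ceb}

Let $(F,\Sigma)$ be a large finite level and $n\geq1$. Put $R=R_F/p^n$ and
\[M=M(F,\Sigma,n)=F\big(\mu_{p^{2n}},(\cO_{k,\Sigma}^\times)^{1/p^{2n}}\big).\]
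Choose $\Sigma'\supseteq\Sigma$ with $\Cl_{F,\Sigma'}=0$, and put $U'=U_{F,\Sigma'}$. For $\psi\in G_M$ let $u(\psi)\in\Cl_{F,\Sigma}$ be its Artin symbol. Let $\rho(\psi)\in\Sel_{F,\Sigma}/p^n$ be the image of the functional
\[U'\to R,\qquad x\mapsto\sum_{\sigma\in\cG_F}(\psi,\sigma x)\sigma^{-1},\]
where $(\ ,\ )$ is the Kummer pairing with values in $\mu_{p^n}\cong\Z/p^n$. Both $u$ and $\rho$ are homomorphisms, and for $g\in G_k$ one has
\begin{equation}\label{equiv}
u(g\psi g^{-1})=g\,u(\psi),\qquad\rho(g\psi g^{-1})=\kappa(g)g^{-1}\rho(\psi).
\end{equation}
Their images $\Cl_1$ and $\overline\Pi$ are therefore submodules. Put
\[h_g=(g-1)(g-\kappa(g))(g^2-\kappa(g)).\]

\begin{lem}\label{span}
Let $g\in G_k$.
\begin{enumerate}
\item[(a)] The module $(\Sel_{F,\Sigma}/p^n)/\overline\Pi$ is killed by $\delta h_g$, and $h_g^2$ maps it into a cyclic submodule.
\item[(b)] One has $(g-1)(g-\kappa(g))\Cl_{F,\Sigma}\subseteq\Cl_1$. Moreover, $(g^2-\kappa(g))(\Cl_1\otimes_{R_F}\overline\Pi)$ lies in the $R_F$-span of the elements $u(\psi)\otimes\rho(\psi)$.
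\end{enumerate}
\end{lem}

\begin{proof}
The element $g$ acts trivially on $\Gal(F(\mu_{p^{2n}})/F)$ and by $\kappa(g)$ on $\Gal(M/F(\mu_{p^{2n}}))$. Hence $\eta=(g-1)(g-\kappa(g))$ kills $\Gal(M/F)^{\rm ab}$ and $H^1(M/F,\mu_{p^n})$. The former surjects onto $\Cl_{F,\Sigma}/\Cl_1$, which gives the first assertion of (b).

The span in (b) contains $u(\psi_1)\otimes\rho(\psi_2)+u(\psi_2)\otimes\rho(\psi_1)$ for all $\psi_1,\psi_2$. Replace $\psi_1$ by $g\psi_1g^{-1}$, apply (\ref{equiv}), and subtract $\kappa(g)g^{-1}$ times the original element. The result is $(g-\kappa(g)g^{-1})u(\psi_1)\otimes\rho(\psi_2)$, which proves the second assertion.

The module in (a) is a quotient of the $R$-dual of $Y=\ker(U'/p^n\to M^\times/p^n)$. Let $Y_0=\ker(U'/p^n\to F^\times/p^n)$. Then $Y/Y_0$ embeds in $H^1(M/F,\mu_{p^n})$ and so is killed by $\eta$. As $\Cl_{F,\Sigma'}=0$, the quotient of $\Z_p\cO^\times_{F,\Sigma'}$ by $U'$ is the $p$-part of the residue units above $\ft$, which is isomorphic to $R_F/\delta$. By the snake lemma, $Y_0$ is the quotient of $(R_F/\delta)[p^n]\cong R[\delta]$ by $\mu_{p^n}(F)$. Thus $Y_0^*$ is an ideal of $R/\delta$ that contains $g-\kappa(g)$.

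It follows that $\delta\eta$ kills $Y^*$. If $f\in Y^*$ lifts $g-\kappa(g)$, then also $\eta(g-\kappa(g))Y^*\subseteq Rf$. This proves (a).
\end{proof}

Now let $\ell\notin\Sigma'\cup\{\ft\}$ split completely in $M$, and let $\psi$ be a Frobenius element at a chosen prime $\mathfrak l$ of $F$ above $\ell$. By class field theory there is a cyclic extension $k(\ell)$ of $k$ of degree $p^{2n}$ that is totally ramified at $\ell$, unramified elsewhere and split at $\Sigma\cup V$. Let $\sigma_\ell$ generate its Galois group $\Delta_\ell$, and put $x_\ell=\sigma_\ell-1$.

In a presentation at the level $(F_\infty k(\ell),\Sigma\cup\{\ell\})$ we may write
\begin{equation}\label{row}
a_\ell=y_\ell o_\ell+x_\ell\rho_\ell,
\end{equation}
where $\Fr_\ell$ is chosen trivial on $k(\ell)$. By Lemma \ref{pres}(b) there is $e_\ell$ with $o_\ell(e_\ell)=1$. After base change to $F$, the kernel of $o_\ell$ is a presentation $P$ at the level $(F,\Sigma)$.

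\begin{lem}\label{ident}
After base change to $F$, the class of $u_\ell=(a_v(e_\ell))_{v\in\Sigma}\in N$ in $\Cl_{F,\Sigma}$ is a unit multiple of $u(\psi)$. The class of $\rho_\ell|_P$ in $\Sel_{F,\Sigma}/p^n$ is a unit multiple of $\rho(\psi)$. This remains true if $k(\ell)$ is replaced by its subfield of degree $p^n$.
\end{lem}

\begin{proof}
Both $u_\ell$ and the class of $\mathfrak l$ generate the kernel of $H^1(C_{F,\Sigma})\to H^1(C_{F,\Sigma\cup\{\ell\}})$. This gives the first claim.

Over $Fk(\ell)$ one has $y_\ell=0$, so $x_\ell\rho_\ell$ represents the $\ell$-component of the Bockstein morphism for $Fk(\ell)/F$. This morphism is compatible with enlarging $\Sigma$ to $\Sigma'$, where its class is determined by its effect on units. On units it is $\Rec_\ell$, by the Bockstein computation in the proof of \cite[Th.~5.16]{BKS}. On $U'$ the map $\Rec_\ell$ is given by the tame symbol, and so modulo $p^n$ it is a unit multiple of the Kummer functional of $\psi$.
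\end{proof}

\subsection{The deformation}

We keep the notation of \S\ref{ceb}. In the next statement, presentations are reduced modulo $p^n$.

\begin{prop}\label{deform}
Assume $s\geq1$. There are a presentation $(P,a)$ at the level $(F,\Sigma)$, induced from the level $(F_\infty,\Sigma)$, and a submodule $\Pi\subseteq P^*$ with the following properties.
\begin{enumerate}
\item[(a)] For each $g\in G_k$ one has $\delta h_gP^*\subseteq\Pi$, and $h_g^2P^*\subseteq\Pi+Rf_g$ for some $f_g$.
\item[(b)] Let $\xi_1,\dots,\xi_d$ be maps $P\to R^\Sigma$ of the form $h_gu\otimes f$ with $u\in N$ and $f\in\Pi$. Then over $R[X_1,\dots,X_d]/(X)^n$ there are $a(X)$ and $c(X)$ with
\[a(X)\equiv a+\sum X_i\xi_i\bmod(X)^2,\qquad c(0)=c_{F,\Sigma},\qquad\sum_va_v(X)=0,\]
and such that, for all $v\in\Sigma$,
\[a_v(X)-a_v\in I_v\Pi[X],\qquad c(X)\in I_v\ep^sP[X],\qquad a_v(X)(c(X))=0.\]
\end{enumerate}
\end{prop}

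\begin{proof}
Choose a finite set $L$ of primes $\ell$ as above that realises every value of $(u(\psi),\rho(\psi))$. Put $\Lambda=R_{F_\infty}$. For $J\subseteq L$ put $F(J)=F_\infty\prod_{\ell\in J}k(\ell)$ and $\Delta_J=\prod_{\ell\in J}\Delta_\ell$, so that $R_{F(J)}=\Lambda[\Delta_J]$.

Take a presentation at the level $(F(L),\Sigma\cup L)$ and write each $a_\ell$ as in (\ref{row}). By Lemma \ref{pres}(b) the $o_\ell$ are jointly surjective. We may thus identify the underlying free module with $\widetilde P[\Delta_L]$, where $\widetilde P=P\oplus\bigoplus_\ell\Lambda e_\ell$ and the $o_\ell$ are the last coordinates. Modulo all $x_\ell$, the module $P$ is a presentation at the level $(F_\infty,\Sigma)$. We let $\Pi$ be the preimage of $\overline\Pi$ in the dual of $P\otimes R$. Then (a) is Lemma \ref{span}(a).

\emph{Step 1: expansion.} Put $\mathcal M=(\bigcap_{v\in\Sigma}I_v)\ep^s\widetilde P$. The places of $\Sigma$ split in every $k(\ell)$. So (\ref{rel}) shows that $c(J)=c_{F(J),\Sigma\cup J}$ lies in $\mathcal M[\Delta_J]$, and that $c(J)\equiv y_\ell\,c(J\setminus\{\ell\})$ modulo $x_\ell$. Write $x^J$ and $y^J$ for the products of the $x_\ell$ and $y_\ell$ over $J$. We claim that there are $c_J\in\mathcal M[\Delta_J]$ with
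\[c(J)=\sum_{J'\subseteq J}x^{J'}y^{J\setminus J'}c_{J'}\quad\text{in }\mathcal M[\Delta_J].\]
Indeed, by induction the difference between $c(J)$ and the sum over $J'\neq J$ vanishes modulo each $x_\ell$ with $\ell\in J$. It is therefore divisible by $x^J$ in $\mathcal M[\Delta_J]$.

\emph{Step 2: division by the Euler factors.} Let $\mathcal B=(\Lambda/p^n)[\tau_\ell:\ell\in L]/(\tau)^n$. Each $y_\ell$ is a polynomial in the $x_{\ell'}$. The equations
\[x_\ell=\tau_\ell\,y_\ell(x)\qquad(\ell\in L)\]
have a unique solution in $(\tau)\mathcal B$, found by iteration. It satisfies $(1+x_\ell)^{p^{2n}}=1$, and so defines a ring homomorphism $\Lambda[\Delta_L]\to\mathcal B$. Under this map
\[c(L)\mapsto y^L\,c(\tau),\quad\text{where }c(\tau)=\sum_J\tau^Jc_J,\qquad a_\ell\mapsto y_\ell\,(o_\ell+\tau_\ell\rho_\ell).\]
Since $\Fr_\ell$ has infinite order in $\cG_{F_\infty}$, the constant term of $y_\ell$ is a non-zero-divisor in $\Lambda/p^n$. So $y_\ell$ is a non-zero-divisor in $\mathcal B$. Hence $c(\tau)$ is killed by the $a_v$ with $v\in\Sigma$ and by the $o_\ell+\tau_\ell\rho_\ell$.

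Now pass to $R[\tau]/(\tau)^n$. As $\ell$ splits in $F$, the unique solution of the equations there is $x=0$. The common kernel of the $o_\ell+\tau_\ell\rho_\ell$ is the image of $P$ under $e\mapsto e-\sum_\ell\eta_\ell(e)e_\ell$, where
\[(\eta_\ell)_\ell=\big(1+(\tau_\ell\rho_\ell(e_{\ell'}))_{\ell,\ell'}\big)^{-1}(\tau_\ell\rho_\ell|_P)_\ell.\]
By Lemma \ref{ident} one has $\eta_\ell\in\Pi[\tau]$. The element $c(\tau)$ lies in the $s$-th exterior power of this kernel, which we identify with $P$ by projection. The remaining rows become
\[a(\tau)=a-\sum_\ell u_\ell\otimes\eta_\ell.\]
The pair $(a(\tau),c(\tau))$ has all the properties in (b), except that its linear coefficients are the $-u_\ell\otimes\rho_\ell$.

\emph{Step 3: trivial deformations.} Let $\tau'$ be a further variable. For $e\in P$ and $f\in\Pi$ we may compose $a(\tau)$ with the automorphism $1+\tau'e\otimes f$ of $P$, and apply the inverse automorphism to $c(\tau)$. For $u\in N$ and $w\in\Sigma$ we may add $\tau'u\otimes a_w(\tau)$ to $a(\tau)$. Both operations preserve the listed properties, and they contribute the linear coefficients $a(e)\otimes f$ and $u\otimes a_w$.

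The quotient of $N\otimes\Pi$ by these elements is $\Cl_{F,\Sigma}\otimes\overline\Pi$. By Lemmas \ref{span}(b) and \ref{ident}, the linear coefficients now available span a module that contains each $\xi_i$. It remains to substitute suitable linear forms in the $X_i$ for all the variables.
\end{proof}

\section{Generic matrices and trivial zeroes}\label{sec4}

\subsection{Statement of the main result}

This section is purely algebraic. Fix $1\le s\le r$, and put $t=r-s$ and $b=3t+2$. Let $G$ be a finitely generated abelian pro-$p$ group, $\cO$ a finite unramified extension of $\Z_p$, and $\cR=\cO[[G]]$.

Let $\Sigma=\Sigma_0\sqcup\Sigma_\infty\sqcup\Sigma_f$ be a set with $m+1$ elements, where $\Sigma_\infty=\emptyset$ if $p$ is odd. For $v\in\Sigma_0$ put $I_v=\cR$. For the other $v$, let $I_v$ be the ideal generated by the augmentation ideal of a closed subgroup $D_v\subseteq G$. We assume the following.
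\begin{itemize}
\item[(G1)] If $v\in\Sigma_\infty$, then $D_v=\{1,\gamma_v\}$ has order two. If $v\in\Sigma_f$, then $D_v$ is infinite with cyclic torsion subgroup.
\item[(G2)] For each $J\subseteq\Sigma_f$ with $|J|\le b$, the map $\prod_{v\in J\cup\Sigma_\infty}D_v\to G$ is injective.
\item[(G3)] We are given $Q\subseteq\Sigma_f$ with $|Q|\geq b$, and elements $\sigma_q\in D_q$ of infinite order for $q\in Q$.
\end{itemize}
Put $h_q=(\sigma_q-1)^2(\sigma_q^2-1)$.

\begin{thm}\label{lift}
Let $P$ be a free $\cR$-module of rank $m+r$, let $\Pi\subseteq P^*$ be a submodule, and let $\delta\in\cR$ be a non-zero-divisor. Let $a_v(X)\in I_vP^*[[X]]$ and $c(X)\in\ep^sP[[X]]$ be power series in finitely many variables, and put $a=a(0)$. Assume that:
\begin{enumerate}
\item[(i)] $\sum_va_v(X)=0$, and for all $v$ one has $a_v(X)-a_v\in I_v\Pi[[X]]$, $c(X)\in I_v\ep^sP[[X]]$ and $a_v(X)(c(X))=0$;
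\item[(ii)] for each $q\in Q$ one has $\delta h_qP^*\subseteq\Pi$, and $h_q^2P^*\subseteq\Pi+\cR f_q$ for some $f_q$;
\item[(iii)] the span of the linear coefficients $\xi_i$ of $a(X)$ contains $h_q(\sigma_q-1)y([v]-[q])\otimes f$ for all $q\in Q$, $v\in\Sigma$, $y\in I_v$ and $f\in\Pi$.
\end{enumerate}
Then $c(0)\in a(\ep^{m+s}P)$.
\end{thm}

\subsection{Blowing up}

For $v\in\Sigma_f$ write $D_v\cong\Z_p^{d-1}\times\Z/p^e$ with $d\geq2$ and $e\geq0$. Put
\[R_v=\Z_p[Z_1,\dots,Z_d]/(f),\qquad f=(1+Z_d)^{p^e}-1.\]
The completion of $R_v$ at $(p,Z)$ is $\Z_p[[D_v]]$, and $(Z)$ generates $I_v$.

\begin{lem}\label{blow}
There is a projective $R_v$-scheme $Y_v$, flat over $\Z_p$ and isomorphic to $\Spec R_v$ away from $Z=0$, on which $\cL=(Z)\cO_{Y_v}$ is invertible and such that
\[\mathrm R\Gamma(Y_v,\cO_{Y_v})=R_v,\qquad H^j(Y_v,\cL^{-i})=0\quad\text{for }j\ge i\ge1.\]
\end{lem}

\begin{proof}
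Let $B$ be the blow-up of $\Spec\Z_p[Z]$ along $(Z)$, and let $\cL=(Z)\cO_B$. Let $Y_v$ be the zero scheme of $f$, viewed as a section of $\cL$. This section is non-zero on the integral scheme $B\otimes\mathbb F_p$, so $Y_v$ is flat. It restricts to $p^eZ_d\ne0$ on the exceptional divisor $\mathbb P^{d-1}_{\Z_p}$, so that divisor restricts to a Cartier divisor on $Y_v$.

One has $H^j(B,\cL^i)=\bigoplus_{i'\geq i}H^j(\mathbb P^{d-1},\cO(i'))$. For $j>0$ this vanishes unless $j=d-1$ and $i\le-d$. For $j=0$ and $i\le0$ it is $\Z_p[Z]$. Both claims now follow from the exact sequences
\[0\to\cL^{-i-1}\xrightarrow f\cL^{-i}\to\cL^{-i}|_{Y_v}\to0.\qedhere\]
\end{proof}

For $v\in\Sigma_\infty$ put $R_v=\Z_p[D_v]$ and $Y_v=\Spec R_v/(1+\gamma_v)$. For $J\subseteq\Sigma_f\cup\Sigma_\infty$ let $R_J$ and $Y_J$ be the products over $\Z_p$ of the $R_v$ and of the $Y_v$ with $v\in J$. If $|J\cap\Sigma_f|\le b$, then $\cR$ is flat over $R_J$, by (G2).

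Let $\mathcal Z\subset\Spec\cR$ be the union of the closed sets defined by the ideal $(h_q:q\in Q)$ and by the ideals $\sum_{v\in J}I_v$ with $J\subseteq\Sigma_f$ and $|J|=b$. Let $U$ be its complement, and let $\pi\colon\cY\to U$ be the fibre product of the pull-backs of all the $Y_v$.

Near any point of $U$, fewer than $b$ of the ideals $I_v$ with $v\in\Sigma_f$ are proper. So, locally on $U$, the scheme $\cY$ is a flat base change of some $Y_J$. This has three consequences. First, each $\cL_v=I_v\cO_\cY$ is an invertible ideal. Second, $\bigcap_vI_v=\prod_vI_v$ on $U$, because this holds in $R_J$ by the decompositions $R_v=\Z_p\oplus(\text{augmentation ideal})$. Third, $\delta$ is a non-zero-divisor on $\cY$, because the complement of the Cartier divisors defined by the $\cL_v$ is an open subscheme of $\Spec\cR$.

The sum map $\bigoplus_v\cL_v\to\cO_\cY$ is surjective, since some $\sigma_q-1$ is a unit near each point of $U$. Its kernel $\cF$ is a vector bundle of rank $m$, with $\det\cF=\prod_v\cL_v$. We write $\mathrm D^i$ for divided powers and put $\cR^-=\cR/(1+\gamma_v:v\in\Sigma_\infty)$.

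\begin{lem}\label{vanish}
One has $H^0(\cY,\cO_\cY)=\cR^-$, and $H^i(\cY,\mathrm D^i\cF^*)=0$ for $1\le i\le t$.
\end{lem}

\begin{proof}
Let $i_v\geq0$ be integers with sum $i\le t$, and put $J=\Sigma_\infty\cup\{v\in\Sigma_f:i_v>0\}$. By Lemma \ref{blow}, flat base change and the K\"unneth formula, applied locally on $U$, one has
\[\mathrm R\pi_*\Big(\bigotimes_v\cL_v^{-i_v}\Big)=(\cR\otimes_{R_J}K)|_U,\qquad K=\bigotimes^{\mathbb L}_{v\in J}\mathrm R\Gamma(Y_v,\cL^{-i_v}).\]
The cohomology of $K$ is finitely generated and lies in degrees $0,\dots,\max(0,i-1)$.

Let $N'$ be any finitely generated $R_J$-module. The radical of each ideal defining $\mathcal Z$ contains $2t+2$ elements $g_v-1$, where the $v\in\Sigma_f\setminus J$ are distinct and $g_v\in D_v$ has infinite order. By (G2), $\cR$ is flat over the polynomial ring over $R_J$ in these elements. They therefore form a weakly regular sequence on $\cR\otimes_{R_J}N'$, and the local cohomology of this module along $\mathcal Z$ vanishes in degrees below $2t+2$.

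Thus $\cR\otimes_{R_J}N'$ is its own module of sections on $U$, and has no cohomology on $U$ in degrees $1,\dots,2t$. This proves the first assertion. With $\mathcal A=\bigoplus_v\cL_v^{-1}$, the Leray spectral sequence also gives
\[H^j(\cY,\mathrm D^i\mathcal A)=0\qquad\text{for }\max(1,i)\le j\le2t.\]
As $\cF^*=\mathcal A/\cO_\cY$, the kernel of $\mathrm D^i\mathcal A\to\mathrm D^i\cF^*$ has a filtration with quotients $\mathrm D^{i'}\cF^*$ for $i'<i$. By induction on $i$, one deduces that $H^j(\cY,\mathrm D^i\cF^*)=0$ for $\max(1,i)\le j\le2t-i$.
\end{proof}

\subsection{The proof of Theorem \ref{lift}}

On $\cY$ the rows define a map $\tilde a(X)\colon P\to\cF[[X]]$. The series $c(X)$ defines a section of $(\ep^sP\otimes\det\cF)[[X]]$ that is killed by $\tilde a(X)$. Consider the complex
\begin{multline}\label{BR}
0\to\mathrm D^t\cF^*\otimes\ep^{m+r}P\to\dots\to\cF^*\otimes\ep^{m+s+1}P\to\ep^{m+s}P\\
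\xrightarrow{a(X)}\ep^sP\otimes\det\cF\to\ep^{s-1}P\otimes\cF\otimes\det\cF
\end{multline}
attached to $\tilde a(X)$, with power series coefficients throughout. It is a truncation of the complex $\mathcal C^s$ of \cite[\S A2.6]{Eis}. By \cite[Th.~A2.10]{Eis}, it is exact if the ideal of $m\times m$ minors has grade at least $r+1$.

We check this on an affine open $\Spec A\subseteq\cY$ on which some $h_q$ is invertible and all the $\cL_v$ are free. There $\cF\cong\bigoplus_{v\neq q}\cL_v$. By (i), all non-constant coefficients of $\tilde a(X)$ lie in the image of $\cF\otimes\Pi$ in $\Hom(P,\cF)$. By (iii), the $\xi_i$ generate that image. After an automorphism $X_i\mapsto X_i+O(X^2)$ of $A[[X]]$ we may therefore assume that
\[\tilde a(X)=\tilde a+\sum X_i\xi_i.\]
By flatness it is then enough to work over $A[X]$.

Let $\mathfrak q$ be a prime of $A[X]$ that contains the minors, and let $\fp=\mathfrak q\cap A$. By (ii), over the residue field of $\fp$ the span of $\Pi$ has codimension at most one, and codimension zero if $\delta\notin\fp$. In suitable bases our matrix therefore has a generic $m\times(m+r-1)$ submatrix over this field, and is itself generic if $\delta\notin\fp$. So $\mathfrak q$ has height at least $r$ in its fibre, and at least $r+1$ if $\delta\notin\fp$. If $\delta\in\fp$, then $A_\fp$ has depth at least one. Depth is additive in flat local extensions, so in both cases $A[X]_{\mathfrak q}$ has depth at least $r+1$. Thus (\ref{BR}) is exact over $A[[X]]$.

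Cover $\cY$ by finitely many such affine sets and form the \v Cech double complex of (\ref{BR}). The \v Cech cohomology of a term $\mathcal V[[X]]$ is a product of copies of the cohomology of the bundle $\mathcal V$. So Lemma \ref{vanish} shows that $c(X)$ is the image of a global section of $\ep^{m+s}P[[X]]$, that is, of an element of $(\ep^{m+s}P\otimes\cR^-)[[X]]$.

Lift the constant term of this element to $w\in\ep^{m+s}P$. The coordinates of $c(0)-a(w)$ lie in the ideal $(1+\gamma_v:v\in\Sigma_\infty)$. They also lie in $(1-\gamma_v)$ for every $v\in\Sigma_\infty$. As $\cR$ has no $p$-torsion, they vanish. \qed

\section{The classification of $p$-adic Euler systems}\label{sec5}

In this section we prove Theorem \ref{padic}. We fix $c$ as in that result and put $b=3(r-s)+2$. The main step is the following.

\begin{prop}\label{key}
Let $E\in\Omega_\ft$, and let $(E_\infty,S)$ be a large level such that $S$ contains more than $b$ finite places. Then $c_{E_\infty,S}\in B^s_{E_\infty,S}$.
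\end{prop}

We prove this for $s\geq1$ in \S\S\ref{aux}--\ref{desc}, and for $s=0$ in \S\ref{zero}. We write $E_n$ for the $n$-th layer of $E_\infty$.

\subsection{Auxiliary primes}\label{aux}

Let $A_v$ be the pro-$p$ completion of $k_v^\times$, and put $A=\prod_{v\in S}A_v$ and $\cU=\Z_p\otimes\cO_{k,S}^\times$. For each $n$ we shall choose distinct primes outside $S\cup\{\ft\}$, indexed by a fixed set $Q=Q_1\sqcup Q_2$ and split in $E^0(\mu_{p^n})$. We use $q$ both for an index and for the corresponding prime.

Let $\lambda_q$ be the $p^n$-th power residue symbol at $q$, with values in $\Z/p^n$. By class field theory, $(A\times(\Z/p^n)^Q)/\cU$ is the Galois group of an extension of $k$ that is unramified outside $S\cup Q$ and split at $V$. It contains the maximal pro-$p$ subextension of $E_\infty$. The group $D_v$ is the image of $A_v$ for $v\in S$, and the $q$-th basis vector $\sigma_q$ generates the inertia group at $q$. If $\pi_q$ is an $(S\cup\{q\})$-unit of valuation one at $q$, then the image of $\pi_q^{-1}$ in the coordinates other than $q$ is a Frobenius element.

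\emph{The primes in $Q_1$.} Fix $g_1\in G_k$ with $\kappa(g_1)$ of infinite order, and generators $f_q$ of $\Sel_{E_\infty,S}$ indexed by a finite set $Q_1$. By Lemma \ref{span}(a) we may choose the prime $q$ to split completely in $M(E_n,S,n)$, with
\begin{equation}\label{Q1}
\rho(\Fr_q)=\delta h_{g_1}f_q\quad\text{in }\Sel_{E_n,S}/p^n.
\end{equation}
In particular $\lambda_q$ vanishes on $\cU$. We pass to a subsequence and renumber, so that the images of the $\pi_q$ in the coordinates $A$ and $Q_1$ are the reductions modulo $p^n$ of fixed elements.

\emph{The primes in $Q_2$.} Fix $g\in G_{E^0}$ with $\kappa(g)\ne1$, and put $\varpi=\kappa(g)-1$ and $k'=E^0(\mu_{p^\infty})$. Suppose that the primes indexed by $Q'\supseteq Q_1$ have been chosen. Consider the image of $G_{k'}$ in
\[\big((A\times(\Z/p^n)^{Q'})/(\cU,p^n)\big)\times\Hom(\cO^\times_{k,S\cup Q'},\Z/p^n).\]
Conjugation by $g$ acts trivially on the first factor and by $\kappa(g)$ on the second. So the image contains $\varpi$ times the product of its two projections. The first projection contains the $\sigma_q$. The second contains all multiples of $\varpi$, since $\varpi$ kills $H^1(k'/k,\mu_{p^n})$.

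We may thus choose the next prime $q$ so that its Frobenius element in the first factor is any prescribed combination of the $\varpi^2\sigma_{q'}$. At the same time we may prescribe $\lambda_q$ arbitrarily in $\varpi^2\Z_p$ on a basis of $\cU$ modulo torsion and on the earlier elements $\pi_{q'}$. We then modify $\pi_q$ by an element of $\cU$, so that $\pi_q^{-1}$ maps to the prescribed combination modulo $p^n$.

In this way we realise, for every $n$, the reductions of a fixed map $\lambda\colon\cU\to\Z_p^Q$ and of fixed Frobenius elements $\Fr_q=(\alpha_q,(w_{qq'})_{q'})\in A\times\Z_p^Q$. The components $\lambda_q$ with $q\in Q_2$, and the entries $w_{qq'}$ with $q\neq q'$ not both in $Q_1$, can be chosen freely among the multiples of $\varpi^2$. We take $|Q_2|\geq\operatorname{rank}\cU+2b$ and choose them in general position, so that:
\begin{itemize}
\item[(P1)] for each $J\subseteq Q$ with $|J|\le b$, the images under $\lambda$ of a basis of $\cU$ modulo torsion and the vectors $w_q$ with $q\in J$ have linearly independent projections to $\Q_p^{Q_2\setminus J}$;
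\item[(P2)] $w_{qq'}\neq0$ for all $q\in Q_2$ and $q'\in Q_1$.
\end{itemize}

Put $G=(A\times\Z_p^Q)/\cU$ and $\Gamma=\cG_{E^0}\times G$. We obtain fields $F_n$ with $\cG_{F_n}=\cG_{E^0}\times G/p^nG$. Their decomposition groups at $\Sigma=S\cup Q$ are the images of fixed subgroups of $\Gamma$. For large $n$ they contain $E$, and the levels $(F_n,\Sigma)$ are large.

We claim that the projections to $G$ of these subgroups satisfy (G1) and (G2). Let $J$ consist of the real places in $S$ and at most $b$ finite places in $\Sigma$. Suppose that
\[\sum_{v\in J\cap S}\beta_v+\sum_{q\in J\cap Q}(i_q\sigma_q+j_q\Fr_q),\qquad\beta_v\in A_v,\]
is the image of $u\in\cU$. By (P1), all $j_q$ vanish and $u$ is torsion. Then $\lambda(u)=0$, so all $i_q$ vanish. Finally, $u$ is trivial in $A_v$ for some finite $v\in S\setminus J$, so $u=1$ and all $\beta_v$ vanish. This proves (G2). It also shows that these projections are isomorphic to $A_v$ or to $\Z_p^2$, which gives (G1).

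\subsection{Patching}\label{patch}

Apply Proposition \ref{deform} to $(F_n,\Sigma,n)$, and choose bases of the resulting modules $P_n$. The rings $R_{F_n}/p^n$ are quotients of the compact Noetherian ring $\Z_p[[\Gamma]]$ by ideals that tend to zero. After fixing a non-principal ultrafilter, every sequence of elements of these rings has a limit in $\Z_p[[\Gamma]]$. All limits below are taken along this ultrafilter.

We obtain a free module $P$, rows $a_v$, an element $c\in\ep^sP$, and a submodule $\Pi\subseteq P^*$ consisting of the limits of elements of the $\Pi_n$. The limit of $\delta$ has the form $1-\mathrm N\ft\cdot\gamma$ with $\gamma\in\Gamma$, and so is a non-zero-divisor. For $q\in Q_2$ an inertia element $g$ that lifts $\sigma_q$ has $\kappa(g)=1$, and so $h_g=h_q$. Thus Proposition \ref{deform}(a) gives condition (ii) of Theorem \ref{lift}, with $Q_2$ in the role of $Q$.

Choose finite sets of generators of $\Pi$ and of the $I_v$. They give a finite list of maps as in condition (iii), and $(\sigma_q-1)y([v]-[q])$ belongs to $N$. Approximate this list at each stage $n$, apply Proposition \ref{deform}(b), and take limits. This gives power series $a(X)$ and $c(X)$ that satisfy (i) and (iii).

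The ring $\Z_p[[\Gamma]]$ is a product of rings $\cO[[G]]$, indexed by the conjugacy classes of characters $\chi$ of $\cG_{E^0}$. On the factor of $\chi$, put $v$ in $\Sigma_0$ if $\chi(D_v)\ne1$. If $p$ is odd and some real $v\in S$ has $\chi(D_v)=1$, then $I_v=0$ and so $c=0$ on that factor. On every other factor Theorem \ref{lift} applies. Hence $c=a(w)$ for some $w\in\ep^{m+s}P$.

By (\ref{contr}) there are therefore $\varphi_n\in\ep^{r-s}\Sel_{F_{n,\infty},\Sigma}$ such that the values of
\[d_n=c-\langle\varphi_n,z\rangle\]
at the level $(F_{n,\infty},\Sigma)$ tend to zero in $\Z_p[[\Gamma]]$. The difference $d_n$ is also defined at all smaller levels, and satisfies the first line of (\ref{rel}).

\subsection{Descent}\label{desc}

We use the following consequence of compactness. If $y$ is a non-zero-divisor in a compact ring and $yx_n\to0$, then $x_n\to0$.

Fix $q\in Q_1$. First pass to the quotient of $\Gamma$ by the $\sigma_{q'}$ with $q'\in Q_1\setminus\{q\}$. By (P1), each of the corresponding $\Fr_{q'}$ has infinite order in this quotient. We may therefore cancel the factors $y_{q'}$ and remove these primes from $\Sigma$.

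Next pass to the quotient $\cG_{E_\infty}\times\Z_p\sigma_q$, which exists because $\lambda_q=0$. By (P2) we may now remove the primes in $Q_2$. Let $k_n(q)$ be the subfield of $k(q)$ of degree $p^n$. We have shown that $d_n$ tends to zero at the level $(E_\infty k_n(q),S\cup\{q\})$.

Take a presentation at this level and reduce it modulo $(p^n,x_q^2)$. The coefficient ring is then $(R_{E_\infty}/p^n)[x_q]/(x_q^2)$. With respect to a basis write $d_n=y_qd'_n+x_qd''_n$, where $d'_n$ is the value of $d_n$ at the level $(E_\infty,S)$. Then $d''_n\to0$. By (\ref{row}), the coefficient of $x_q$ in the equation $a_q(d_n)=0$ is
\[y_q\big(o_q(d''_n)+\rho_q(d'_n)\big)=0.\]
Since $y_q$ is a non-zero-divisor in $R_{E_\infty}/p^n$, we deduce that
\begin{equation}\label{rho0}
\rho_q(d'_n)\to0.
\end{equation}
By Lemma \ref{ident} and (\ref{Q1}), it follows that $\delta h_{g_1}f_q(d'_n)\to0$. Now $\delta h_{g_1}$ is a non-zero-divisor in $R_{E_\infty}$, the $f_q$ generate $\Sel_{E_\infty,S}$, and $s\geq1$. Hence $d'_n\to0$. As $B^s_{E_\infty,S}$ is closed, this proves Proposition \ref{key} for $s\ge1$.

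\subsection{Rank zero}\label{zero}

Let $s=0$. We reduce to the argument for the pair $(r+1,1)$ in place of $(r,s)$, by adding one column to the presentations. This does not change $b$.

Let $(P,a)$ be a presentation at a large infinite level $(F,\Sigma)$, and let $u\in N$. Put $P^+=P\oplus R_Fe$, and extend $a$ by $a(e)=u$. We claim that there is an element $c^+$ of $P^+$, killed by the rows and with $e$-coordinate $c$, that satisfies (\ref{rel}) together with analogous elements at all smaller infinite levels.

To see this, take a finite layer $K$ of $F$, and a place $v\notin\Sigma\cup\{\ft\}$ that splits completely in $K$ and whose class in $\Cl_{K,\Sigma}$ is that of $\pm u$. For the appropriate sign, (C3) identifies the kernel of $a$ on $P^+\otimes R_K$ with $U_{K,\Sigma\cup\{v\}}$, and the coordinate $e^*$ with $\Ord_v$. On taking invariants, the same holds for subfields of $K$. The Brumer--Stark property therefore supplies the required elements for $K$ and its subfields. The claim follows by compactness as $K$ grows.

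In \S\ref{aux} we now take $Q_1=\{q_0\}$, and replace (\ref{Q1}) by $\rho(\Fr_{q_0})=0$. Fix $v_0\in S$ and $g_0\in D_{v_0}$ of infinite order in $\cG_{E_\infty}$. In the proof of Proposition \ref{deform} for $F=F_n$, we add to the presentation at the level $(F(L),\Sigma\cup L)$ the column
\[u=x_{q_0}(g_0-1)([q_0]-[v_0])+\sum_{\ell\in L}\sum_{v\in\Sigma}x_\ell\,\beta_{\ell v}([\ell]-[v]),\qquad\beta_{\ell v}\in I_v.\]
At the levels that occur in our argument, its component at a removed prime vanishes. So Lemma \ref{pres}(b) still applies. The value $\rho_\ell(e)=\sum_v\beta_{\ell v}$ can be any element of the augmentation ideal $I=\sum_vI_v$ of $R$.

We replace $\Pi$ by $\Pi^+=\Pi\oplus Ie^*$, which contains the extended rows. Property (a) of Proposition \ref{deform} persists, because $h_g$ kills $R/I$. Steps 1 and 2 apply to $c^+$ without change.

For Step 3, let $\overline\Pi{}^+$ be the quotient of $\Pi^+$ by the rows. It surjects onto $\overline\Pi$, with kernel the image of $Ie^*$. Put $|R|$ primes into $L$ for each value of $(u(\psi),\rho(\psi))$. After choosing the presentation, choose the $\beta_{\ell v}$ so that, up to units, every lift of $\rho(\psi)$ to $\overline\Pi{}^+$ occurs. Modulo trivial deformations, the linear coefficients then span a module that contains $\Cl_1\otimes Ie^*$. By Lemma \ref{span}(b) it contains $h_g(\Cl_{F,\Sigma}\otimes\overline\Pi{}^+)$. So (b) holds as well.

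The argument of \S\ref{patch} now gives elements $w_n$ with $d_n=c^+-a(w_n)\to0$. We define $d_n$ at smaller levels by base change and division by the factors $y_q$, using $a_q=y_qo_q$. The descent in \S\ref{desc} goes through as far as (\ref{rho0}).

At the level $(E_\infty,S)$ the added column is zero. By our choices, $\rho_{q_0}-(g_0-1)e^*$ is a combination of rows, up to an error that tends to zero. Hence $(g_0-1)e^*(d'_n)\to0$, and so $e^*(d'_n)\to0$. But $e^*(d'_n)$ is the difference between $c_{E_\infty,S}$ and an element of $a(\ep^mP)=B^0_{E_\infty,S}$. This completes the proof of Proposition \ref{key}. \qed

\subsection{The proof of Theorem \ref{padic}}

The levels in Proposition \ref{key} are cofinal. At each of them, the set of $\varphi\in\ep^{r-s}\Sel_{E_\infty,S}$ with $\langle\varphi,z\rangle=c$ is compact and non-empty. These sets form an inverse system, since Euler factors can be cancelled at infinite levels. An element of their limit gives $\varphi\in\PR_\ft^{r-s}$ such that $c'=c-\langle\varphi,z\rangle$ satisfies
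\begin{equation}\label{pram}
\Big(\prod_{\fp\in S_p\setminus S(K)}y_\fp\Big)c'_K=0\qquad\text{for all }K\in\Omega_\ft.
\end{equation}
This proves (a).

To prove (b), suppose that $e_\chi c'_K\neq0$. By (\ref{pram}), $\chi$ is trivial on some $D_\fp$ with $\fp\in S_p$. We must show that it is trivial on $G_{k^\natural}$. Assume that it is not.

Let $h$ be the class number of $k$, and write $\fp^h=(\pi_\fp)$ for $\fp\in S_p$. By Kummer theory, the Kummer characters of any open subgroup of $G_{k^\natural}$, evaluated on the $\pi_\fp$, form an open subgroup of $\Z_p^{S_p}$. So there is $\psi\in G_{k^\natural}$ with $\chi(\psi)\ne1$ whose Kummer character is non-zero on every $\pi_\fp$.

For each $n$ choose a prime $q\notin S(K)\cup S_p\cup\{\ft\}$ whose Frobenius element agrees with $\psi$ on $K(\mu_{p^n},(\cO_{k,S_p}^\times)^{1/p^n})$. The residue symbol $\lambda_q$ is trivial on $\cO_k^\times$. Hence $\mathfrak a\mapsto\lambda_q(\alpha)$, where $\mathfrak a^h=(\alpha)$, is a ray class character modulo $q$ with values in $\Z/p^n$. It is ramified at $q$ when $n$ is large. Let $L_n$ be the compositum of $K$ and the field that it cuts out.

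Embed $\cG_{L_n}$ in $\cG_K\times\Z/p^n$. For $\fp\in S_p\setminus S(K)$, the element $\Fr_\fp$ converges to an element of infinite order in $\cG_K\times\Z_p$. So (\ref{pram}) for $L_n$ implies that the values of $c'_{L_n}$ tend to zero in $\Z_p[[\cG_K\times\Z_p]]$. Projecting to $\cG_K$ gives $(1-\psi^{-1})c'_K=0$, which is a contradiction. This proves (b).

Finally, let $k''$ be the maximal abelian extension of $k$ in $k^\natural$. The finitely generated $\Z_p$-module $\Gal(k''/k(\mu_{p^\infty}))$ is killed by $\kappa(g)-1$ for all $g\in G_k$, and so is finite. Thus each $D_\fp$ is open in $\cG_{k''}$, and $\Xi_p$ is finite. If $p\nmid2d_k$, then $\kappa(D_\fp)=\Z_p^\times$, so $k''=k(\mu_{p^\infty})$ and $\Xi_p=\{1\}$. \qed

\section{Consequences for integral Euler systems}\label{sec6}

\subsection{Congruence systems}

The case $s=r>0$ of the next result is close to one proved in \cite[\S5.2.1]{BBDS}.

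\begin{prop}\label{cong}
Suppose that $c'\in\ES_\ft^s$ vanishes at all characters outside $\Xi_p$. Suppose also that it satisfies the congruences of Definition \ref{ES}(c) for $T=\{\ft\}$, with $c'$ in place of $\delta_Tc$. Then $c'$ vanishes at all non-trivial characters.
\end{prop}

\begin{proof}
Fix $K\in\Omega_\ft$ and a character $\chi\ne1$ of $\cG_K$, and choose $g\in G_k$ with $\chi(h_g)\neq0$. Take a large level $(K,\Sigma)$ with $\Cl_{K,\Sigma}=0$, and use the notation of \S\ref{ceb} with $F=K$ and $\Sigma'=\Sigma$. Let $n$ be so large that all characters in $\Xi_p$ are trivial on $G_M$. If $L\in\Omega_\ft$ contains $K$ and ramifies at a prime $\ell\notin\Sigma$ that splits completely in $M$, then no character in $\Xi_p$ occurs in $e_L$. So $c'_L=0$.

Assume $s\geq1$ and take $L=Kk(\ell)$. The congruence gives $d$ with $\Ord_\ell(d)=c'_K$ and $\Rec_\ell(d)=0$. Hence $\Rec_\ell(c'_K)=0$. As $\ell$ varies, this shows that $c'_K$ is killed modulo $p^n$ by every functional in $\overline\Pi$. By Lemma \ref{span}(a) one has $\delta h_gc'_K\equiv0\bmod p^n$. As $n$ is arbitrary, $e_\chi c'_K=0$.

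Now assume $s=0$. Take primes $\ell_1,\ell_2$ that split completely in $M'=M(U_{K,\Sigma}^{1/p^n})$, with $\ell_2$ also split in $k(\ell_1)$. Put $L=Kk(\ell_1)k(\ell_2)$ and $x_i=x_{\ell_i}$. Choose $\pi_i\in U_{K,\Sigma\cup\{\ell_i\}}$ with $\Ord_{\ell_i}(\pi_i)=1$. Modulo $p^n$, the maps $\Rec_{\ell_i}$ vanish on $U_{K,\Sigma}$, and
\[\big(\Rec_{\ell_i}(\pi_j)\big)_{i,j}=\begin{pmatrix}w_{11}x_1+w'x_2&w_{12}x_1\\w_{21}x_2&w_{22}x_2\end{pmatrix}\]
with coefficients in $R$. The congruence for $Kk(\ell_1)$ and $W=\{\ell_1\}$ gives $w_{11}c'_K=0$ in $R$. The coefficient of $x_1x_2$ in the congruence for $L$ and $W=\{\ell_1,\ell_2\}$ then gives $w_{12}w_{21}c'_K=0$.

Fix $\ell_1$. Up to units, $w_{21}$ is the Kummer functional of $\Fr_{\ell_2}$ at $\pi_1$. Likewise, $w_{12}$ is its Artin symbol in the $\Sigma$-ray class group of $K$ modulo $\ell_1\ft$, whose quotient by $p^n$ is $R$. Both are thus homomorphisms $G_{M'}\to R$. They are surjective, as one sees from the inertia groups above $\ell_1$. By (\ref{equiv}), their images on $G_{M'k(\ell_1)}$ contain $g-\kappa(g)$ and $g-1$ respectively.

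A group is not the union of two proper subgroups. So, for large $n$, we may choose $\ell_2$ such that $\chi(w_{12})$ and $\chi(w_{21})$ both divide $\chi(h_g)$. Then $\chi(h_g^2c'_K)\equiv0\bmod p^n$, and so $\chi(c'_K)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{global}}

We first construct $\phi$ rationally. Put $t=r-s$. An element of $\varprojlim\mathcal W_E^t$ is a Galois-compatible choice of a $\chi$-component for each character $\chi$ of type $V$.

Let $\chi\ne1$ have type $V$. Then $\chi$ occurs in $e_E$ for some $E\in\Omega^V$. Indeed, for a large prime $l$, choose $q$ with $\chi(\Fr_q)\neq1$ that splits completely in $k(\mu_l,(\cO_k^\times)^{1/l})$. Then adjoin to the field of $\chi$ an extension of degree $l$ that is ramified only at $q$. We may take $E\in\Omega_\ft$ if $\chi$ is unramified at $\ft$.

For such $E$, the $\chi$-part of $\cO_E^\times$ has dimension $r$, and $\Theta_E$ maps onto its top exterior power. So there is a unique $\chi$-component of $\phi$ whose contraction is $e_\chi c_E$. It does not depend on $E$, by (\ref{dist}), since the Euler factors between two such fields do not vanish at $\chi$.

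The trivial character has type $V$ only if $V=S_\infty$. In that case $\cO_k^\times$ has rank $r-1$. If $s=0$, the trivial component of $\mathcal W^t_E$ is zero. If $s\geq1$, the initial value determines the trivial component of $\phi$ in the same way as above. This proves that there is a unique $\phi\in\varprojlim\mathcal W^t_E$ with the required contractions.

To prove that $\phi$ is integral, fix $p\notin\cS$ and $\ft$. Write $\delta c=\langle\varphi,z\rangle+c'$ as in Theorem \ref{padic}. We claim that $c'$ vanishes at all non-trivial characters. This is clear if $p\nmid2d_k$. Otherwise, note that $z$ satisfies the congruences and that contraction commutes with $\Ord_W$, $\Rec_W$ and $\nu$. So $c'$ satisfies the congruences too, and Proposition \ref{cong} applies.

Suppose that $V=S_\infty$ and $s\geq1$. Then $\langle\varphi,z\rangle$ is symmetric, and hence so is $c'$. For a field $k(\ell)$ of degree $p^{2n}$ as in \S\ref{ceb}, the values of $c'_{k(\ell)}$ are multiples of the norm element of $\Delta_\ell$. The initial value of $c'$ is therefore divisible by $p^{2n}$ in $\bd^{s-1}U_{k,\emptyset}$. As $n$ is arbitrary, it is zero.

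By uniqueness, for each $E\in\Omega_\ft$ the element $\phi_E$ is the image of $\fz_E\otimes\varphi_E$ under restriction to $\cO^\times_{E,\{\ft\}}$. Thus $\phi\in\PR^t(\Z_\cS)$.

Finally, let $s=r$ and $S(E)=\{\fp\}$. The trivial components of $c_E$ and $\Theta_E(\phi_E)$ agree, because they have the same initial value and $\Ord_\fp$ is injective on $\Q\ep^r\cO^\times_{k,\{\fp\}}$. \qed

\subsection{The proof of Theorem \ref{scarcity}}

We start with (a). It is clear that (i) implies (ii).

Assume (ii). By Theorem \ref{global} one has $\varepsilon=\Theta(\phi)$ with $\phi\in\PR^0(\Z_\cS)$. For $p\notin\cS$ write $\phi=\lambda\fz$ with $\lambda\in\varprojlim e^V_E\Z_p[\cG_E]$. We use the following consequence of the analytic class number formula, proved in \cite[\S3.2]{BBDS}: if $\varepsilon_K$ lies in $\Z_p\Theta_K(\cD_K)$, then it generates this module. Every character $\chi$ of type $V$ occurs in some $e_K$, so $\chi(\lambda)$ is a unit. Hence $\lambda$ is a unit, which proves (iii).

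Assume (iii). For each $p\notin\cS$ the element $\phi$ lifts to $\varprojlim\Z_p\cD_E$, by compactness. So $\varepsilon$ belongs to $\mathcal E^r(\Z_\cS)$; for $r=0$ this uses Remark \ref{BSrk}. By Theorem \ref{global}, any element of $\mathcal E^r(\Z_\cS)$ has the form $\lambda\varepsilon$ with $\lambda\in\varprojlim e^V_E\Z_\cS[\cG_E]$. It remains to lift $\lambda$ to $\Z_\cS[[G_k^{\rm ab}]]$.

On a cofinal set of finite abelian extensions $E$ of $k$, the complex conjugations $\gamma_v$ at the real places are independent. For these $E$, the kernel of $\Z_\cS[\cG_E]\to e^V_E\Z_\cS[\cG_E]$ is generated by the $1-\gamma_v$ with $v\in V$ and the $1+\gamma_v$ with $v\notin V$. The transition maps on these kernels are surjective, so $\lambda$ lifts. This proves (i).

For the next two claims we recall from \cite[\S6.1]{BBDS} that $\varepsilon_E=\Theta_E(\zeta_E)$, where $(\zeta_E)_E$ is the compatible family of zeta elements. Kato's conjecture asserts that $\zeta_E$ is a basis of $\cD_E$.

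In case (b), $\varepsilon$ consists of cyclotomic or elliptic units and is $\Z$-integral \cite[\S6.3]{BBDS}. Fix $p$ and $\ft$, and write $\delta\varepsilon=\lambda z+c'$ as in Theorem \ref{padic}. The proof of Theorem \ref{global} used the congruences only to show that $c'$ vanishes at the non-trivial characters in $\Xi_p$. It is enough to check this directly, since (iii) then follows as above.

Here $k^\natural=k(\mu_{p^\infty})$. If $k=\Q$, then $\Xi_p=\{1\}$ and there is nothing to prove. If $k$ is imaginary quadratic, then the fields $k(\mu_{p^n})$ are abelian over $\Q$. So Kato's conjecture holds for $k(\mu_{p^n})/k$, by \cite{BG,Fl} and functoriality. Thus $\zeta=\lambda'\fz$ along this tower, for some $\lambda'\in\Z_p[[\cG_{k^\natural}]]$. The elements $\lambda$ and $\lambda'$ agree at all finite-order characters of $\cG_{k^\natural}$ outside the finite set $\Xi_p$. They therefore agree at all of them, and so $c'$ vanishes on $\Xi_p$, as required.

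In case (c), the ring $e^\emptyset_E\Z[\cG_E]$ is either zero or equal to $\Z[\cG_{E'}]/(1+\gamma)$, where $E'$ is the maximal CM subfield of $E$ and $\gamma$ is complex conjugation. So (iii) follows from the minus part of Kato's conjecture for CM extensions. This is \cite[Th.~B(a)]{BBDS} away from $2$, and is due to Dasgupta, Kakde and Silliman \cite{DKS} at $2$.

To prove (d), fix a real place $v$, and put $V=S_\infty$ and $V'=S_\infty\setminus\{v\}$. Both sets are non-empty. Suppose that the conjecture holds. Then $\varepsilon$ is an integral symmetric congruence system on the union of fields in question. The defining conditions do not link different sets $V$. So the family that equals $\varepsilon$ on $\Omega^V$ and vanishes elsewhere is also such a system.

By the conjecture, this family equals $\lambda\varepsilon$ for some $\lambda\in\Z_\cS[[G_k^{\rm ab}]]$. Choose quadratic characters $\chi$ and $\chi'$ of types $V$ and $V'$. Since $e_\chi\varepsilon_E\ne0$ whenever $\chi$ occurs in $e_E$, and likewise for $\chi'$, one has $\chi(\lambda)=1$ and $\chi'(\lambda)=0$. But $\chi(\lambda)\equiv\chi'(\lambda)\bmod 2\Z_\cS$, which is a contradiction. \qed

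\end{document}
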